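\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{rmk}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MX}{M\hspace{-0.5mm}\hat X}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\oU}{\overline{U}}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\mC}{mC}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{Im}
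\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Elliptic involution pipe dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamaker, Marberg, and Pawlowski expressed the equivariant cohomology classes of symmetric and skew-symmetric matrix Schubert varieties as sums over involution pipe dreams. We lift their formulas to the equivariant elliptic classes of Borisov and Libgober, for every involution and with all K\"ahler parameters. Each term of our formula is a product of explicit tile weights. In the symmetric case, certain crossings carry a $2$-torsion point of the elliptic curve. The lowest-degree part of the formula is the cohomological one, term by term. Its trigonometric limits compute the motivic Chern classes of the Borel orbits and their twisted versions.
\end{abstract}

\section{Introduction}

The closures of the Borel orbits of symmetric and skew-symmetric matrices have equivariant cohomology classes given by the involution Schubert polynomials of Wyser and Yong \cite{WY}. Hamaker, Marberg, and Pawlowski \cite{HMP} proved this, and wrote each class as a sum over \emph{involution pipe dreams}. Each pipe dream contributes a product of binomials $x_i+x_j$ and a power of two.

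The fundamental class is the coarsest in a chain of invariants. It is refined by the Chern--Schwartz--MacPherson (CSM) class, then by the motivic Chern class, and then by the elliptic class of Borisov and Libgober \cite{BL1,BL2}. We extend the pipe dream formula to the last of these. Symmetric matrix Schubert varieties can fail to have rational singularities, but we need no hypothesis on the involution.

\subsection{Elliptic classes of matrix Schubert varieties}

Let $V_n$ be the space of complex $n\times n$ matrices that are symmetric (the \emph{symmetric case}) or, for even $n$, skew-symmetric (the \emph{skew case}). Let $\I_n$ be the set of involutions in $S_n$, required to be fixed-point-free in the skew case. The group $B$ of invertible lower-triangular matrices acts on $V_n$ by $A\mapsto bAb^{T}$. Under its diagonal torus $T$, the entry $A_{ij}$ has weight $x_{ij}=x_i+x_j$, and this is also the class of the hyperplane $A_{ij}=0$.

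The $B$-orbits $O_z$ of invertible matrices are indexed by $z\in\I_n$. Their closures are the varieties $\MX_z$ cut out by northwest rank conditions \cite{HMP,MP1}. Write $\kappa(z)$ for the number of $2$-cycles of $z$, and $d(D)$ for the number of diagonal cells in a set $D$.

\begin{thm}[{\cite[Thms.~1.2 and 1.5]{HMP}}]\label{hmp-thm}
The class $[\MX_z]$ equals
\[
\sum_{D}2^{\kappa(z)-d(D)}\prod_{(i,j)\in D}x_{ij}\quad\text{(symmetric case)},\qquad
\sum_{D}\prod_{(i,j)\in D}x_{ij}\quad\text{(skew case)},
\]
where $D$ runs over the involution, respectively fpf-involution, pipe dreams of $z$.
\end{thm}

Fix a lattice $\Lambda=\ZZ+\ZZ\tau$ with $\im\tau>0$. Let $\theta$ be its odd Jacobi theta function, let $\wp$ be its Weierstrass function, and let $\Lambda_2=\{0,\frac12,\frac\tau2,\frac{1+\tau}2\}$. For $a\notin\Lambda$ define a power series $F(x,a)$ and a number $\zeta(a)$ by
\begin{equation}\label{F-eq}
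F(x,a)=x\,\frac{\theta'(0)\,\theta(x+a)}{\theta(x)\,\theta(a)}\,\exp\Big(2\pi\ii x\frac{\im a}{\im\tau}\Big)=1+\zeta(a)x+\cdots.
\end{equation}
The exponential factor makes $F$ and $\zeta$ periodic in $a$ with respect to $\Lambda$.

A \emph{multivalued form} on a smooth variety $U$ is a formal product $\Omega=\omega^hg_1^{\mu_1}\cdots g_m^{\mu_m}$. Here $\omega$ is a nowhere vanishing top form, the $g_j$ are units, and $h,\mu_j\in\CC$. We ignore constant factors and apply the usual laws of exponents. For a prime divisor $E$ on a normal variety birational to $U$, put
\[
a_E=h(1+\ord_E\omega)+\textstyle\sum_j\mu_j\ord_Eg_j .
\]
For fixed $h$, a multivalued form on $O_z$ is determined by its $T$-weight. We record this weight by a vector of \emph{labels} $\nu\in\CC^n$, defined by
\begin{equation}\label{label-eq}
\wt(\Omega)-h\wt(dA)=\textstyle\sum_k(2\nu_k+kh)x_k,
\end{equation}
where $dA$ is the constant volume form on $V_n$. By Lemma~\ref{label-lem}, the only constraints on $\nu$ are
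\begin{equation}\label{constraint-eq}
\nu_b-\nu_a=\begin{cases}h/2&\text{(symmetric case)}\\-h/2&\text{(skew case)}\end{cases}\qquad\text{whenever }a<b=z(a).
\end{equation}

Let $f:\oU\to\MX_z$ be an equivariant resolution that is an isomorphism over $O_z$ and whose boundary $\partial=\oU\setminus O_z$ is a simple normal crossing divisor. The \emph{elliptic class} of $z$ is
\begin{equation}\label{ell-eq}
\Ell_z(\nu)=f_*\Big(\prod_\xi F(\xi,h)\prod_{E\subseteq\partial}F(E,a_E)\Big)\in\CC[[x_1,\dots,x_n]],
\end{equation}
where $\xi$ runs over the equivariant Chern roots of $T_{\oU}(-\log\partial)$. Up to normalization, this is the Borisov--Libgober class of the normalization of $\MX_z$ with boundary $-\frac1h\dv\Omega$, continued meromorphically in the parameters. It does not depend on the resolution. The labels play the role of the K\"ahler parameters of \cite{RW}. The lowest-degree term of $\Ell_z(\nu)$ is $[\MX_z]$.

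\subsection{Elliptic pipe dreams}

A subset $D$ of $\{(i,j):1\le j<i\le n\}$, in matrix coordinates, determines a tiling. The cells in $D$ are \emph{crossings}. The other cells are \emph{bumps}, which join the left edge to the top and the bottom edge to the right. Pipes $1,\dots,n$ enter the rows from the left, and pipes $n+1,\dots,2n$ enter columns $1,\dots,n$ from below. Two pipes end in each diagonal cell $(i,i)$.

Call the pipes $k>n$ \emph{blank}, and give them the labels $\nu_k=-kh/2$. Extend $z$ to $v_0\in\I_{2n}$ by fixing the blank pipes in the symmetric case, and by adding the cycles $(n+1,n+2),\dots,(2n-1,2n)$ in the skew case. Two pipes are \emph{partners} if they form a $2$-cycle of $v_0$.

\begin{defn}\label{adm-def}
The set $D$ is \emph{admissible} for $z$ if the following hold:
\begin{itemize}
\item[(1)] No two blank pipes cross.
\item[(2)] Partners cross at most once in the symmetric case, and never in the skew case.
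\item[(3)] Partners that do not cross end in the same diagonal cell.
\end{itemize}
\end{defn}

We scan the off-diagonal cells by rows from bottom to top, reading each row from left to right. The frontier of the scanned region meets each pipe once, in positions numbered $1,\dots,2n$ from northwest to southeast. The pipes entering $(i,j)$ from the left and from below occupy positions $k=i+j-1$ and $k+1$.

During the scan we update a \emph{state} $(v,\nu)\in\I_{2n}\times\CC^{2n}$, which starts as $(v_0,\nu)$. At the cell $(i,j)$ write $s=(k,k+1)$ and $r=\nu_k-\nu_{k+1}$ for the current labels. Let $e$ be the sum of the $k$th and $(k+1)$st basis vectors. The weight of the cell and the next state are as follows:
\begin{equation}\label{table-eq}
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|l|l}
&\text{cell}&\text{weight}&\text{next state}\\\hline
&\text{bump}&F(x_{ij},2r)&(v,\nu)\\
\text{(a)}&\text{crossing, }svs\ne v,\ v(k)>v(k+1)&x_{ij}&(svs,s\nu)\\
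\text{(b)}&\text{crossing, }svs\ne v,\ v(k)<v(k+1)&x_{ij}\big(\wp(h)-\wp(2r)\big)&(svs,s\nu)\\
\text{(c)}&\text{crossing, }v(k)=k,\ v(k+1)=k+1&x_{ij}J_\eps(r)&(v,s\nu+\eps e)\\
\text{(d)}&\text{crossing, }v(k)=k+1&x_{ij}/2&(vs,s\nu+\eps e)
\end{array}
\end{equation}
At each crossing of type (c) or (d) one chooses a \emph{spin} $\eps\in\Lambda_2$, and
\[
J_\eps(r)=\tfrac12\Big(\zeta\big(\tfrac h2+\eps\big)+\zeta\big(\tfrac h2+r\big)-\zeta(r+\eps)-\zeta(h)\Big).
\]
In the symmetric case the diagonal cells also have weights, which are read from the final state. The weight of $(i,i)$ is $2x_i$ if $v(2i-1)=2i$, and $F\big(2x_i,\frac h2+\nu_{2i-1}-\nu_{2i}\big)$ otherwise. In the skew case the diagonal has no weights, and types (c) and (d) do not occur.

\begin{defn}
An \emph{elliptic pipe dream} for $z$ is an admissible set together with a choice of spins. Its weight $w(P)$ is the product of the weights of its cells.
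\end{defn}

The following is our main result.

\begin{thm}\label{main-thm}
For every $z\in\I_n$, in both the symmetric and the skew case,
\[
\Ell_z(\nu)=\sum_Pw(P),
\]
where $P$ runs over the elliptic pipe dreams for $z$.
\end{thm}

The terms of lowest degree are those whose crossings all have type (a) or (d), and they give Theorem~\ref{hmp-thm} (Corollary~\ref{hmp-cor}). Each factor of $2$ in that theorem arises as $\frac12|\Lambda_2|$. As $\tau\to\ii\infty$, the formula converges term by term to formulas for the twisted and ordinary motivic Chern classes of $O_z$ (Corollary~\ref{mc-cor}).

\begin{ex}
Let $n=2$ and $z=1$ in the symmetric case. The complement of $O_z$ consists of the divisors $A_{11}=0$ and $\det A=0$, with $a_1=\frac h2+\nu_1-\nu_2$ and $a_2=\nu_2+2h$. The cell $(2,1)$ is a bump or a crossing of type (c), so there are five elliptic pipe dreams:
\begin{align*}
\Ell_z(\nu)={}&F(x_{21},2a_2-h)\,F(2x_1,a_1)\,F(2x_2,h)\\
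&+x_{21}\sum_{\eps\in\Lambda_2}J_\eps\big(a_2-\tfrac h2\big)\,F\big(2x_1,a_1+a_2-\tfrac h2+\eps\big)\,F\big(2x_2,a_2+\tfrac h2+\eps\big).
\end{align*}
When $a_2=h$ the second divisor drops out of the boundary. Accordingly $J_\eps(h/2)=0$, and only the class of the hyperplane complement remains.
\end{ex}

\begin{rmk}
Theorem~\ref{hmp-thm} has a $K$-theoretic extension in the skew case \cite{MP2}. Bumpless formulas are given in \cite{HW,MMY}, and in the symmetric case they reach $K$-theory for vexillary $z$. Promtapan and Rim\'anyi \cite{PR} computed the CSM classes of the loci of given rank, and Jeon \cite{Jeon} computed motivic classes of orbit closures arising from isotropic degeneracy loci. For ordinary permutations, pipe dream formulas are known for CSM and motivic Chern classes \cite{KZJ} and for elliptic classes \cite{LXZ}.

Our proof uses the elliptic Hecke operators that Rim\'anyi and Weber \cite{RW} applied to Schubert varieties, and that Weber \cite{We} applied to square-zero matrices. As in \cite{KZJ}, pipe dreams arise by localizing in a space of twice the size. Rules (c) and (d) have no counterpart for Schubert varieties. They are elliptic analogues of the rules of Lusztig and Vogan for real and noncompact roots \cite{LV}; see \cite{Dagan} for a monodromic version of those rules.
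\end{rmk}

Section~\ref{prelim-sect} collects facts about elliptic classes and Borel orbits. Section~\ref{hecke-sect} computes the action of the Hecke operators on the classes of orbits. Section~\ref{proof-sect} proves Theorem~\ref{main-thm} and its corollaries, and Section~\ref{future-sect} states some open problems.

\section{Elliptic classes and matrix varieties}\label{prelim-sect}

In this section we set up a small calculus of elliptic classes and apply it to the orbits $O_v$.

\subsection{Elliptic classes of multivalued forms}

We use three classical identities:
\begin{gather}
F(-x,-a)=F(x,a),\qquad F(x,a)F(x,-a)=x^2\big(\wp(x)-\wp(a)\big),\label{theta-eq}\\
F(x/2,2a)=\tfrac14\textstyle\sum_{\eps\in\Lambda_2}F(x,a+\eps).\label{dup-eq}
\end{gather}
To check \eqref{dup-eq}, fix a generic $x$ and divide by $\exp(2\pi\ii x\im a/\im\tau)$. Both sides become meromorphic sections of the same nontrivial line bundle of degree zero on $\CC/\frac12\Lambda$. Each has just one pole, which is simple with residue $x/4$, so they agree.

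Let $U$ be a smooth quasi-projective $T$-variety with an equivariant map to a representation $V$. A \emph{model} of $U$ is a smooth equivariant partial compactification $\oU$, projective over $V$, with simple normal crossing boundary. Given a multivalued form $\Omega$ on $U$, define $\Ell(U,\Omega)$ by \eqref{ell-eq}, and put
\[
\cS(U,\Omega)=\Ell(U,\Omega)\Big/\prod_{\xi\text{ a weight of }V}F(\xi,h).
\]
The exponentials from \eqref{F-eq} combine to $\exp(2\pi\ii\im\wt(\Omega)/\im\tau)$, where $\im$ is applied to the coefficients of the weight. Apart from this factor, the coefficients of $\Ell(U,\Omega)$ are meromorphic in $(h,\mu)$, and they are holomorphic wherever $h$ and all $a_E$ lie outside $\Lambda$. We call the class \emph{regular} at a point if these coefficients are holomorphic there.

Call $\Omega$ \emph{klt} if $a_E/h\in\QQ_{>0}$ for all boundary divisors of some model. The same then holds for every model. The next theorem follows from the blow-up formula of Borisov and Libgober and equivariant weak factorization.

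\begin{thm}[\cite{BL2,Wa}]\label{bl-thm}
If $\Omega$ is klt, then $\Ell(U,\Omega)$ is independent of the model, and it does not change when $U$ is replaced by an invariant dense open subset.
\end{thm}

We let $(h,\mu)$ vary in a rational linear subspace, and call such a family \emph{tame} if it has a klt member. By meromorphic continuation, Theorem~\ref{bl-thm} holds for tame families. No $a_E$ is constant on a tame subfamily. Hence the class of a family is regular at the generic points of a tame subfamily and of each of its translates, and it restricts to the class of the subfamily.

Using product models, one sees that $\Ell$ is multiplicative. If $C$ is the complement of three points in $\PP^1$, with trivial action and mapping to a point, then $\deg T_{\PP^1}(-\log\partial)=-1$, so
\begin{equation}\label{three-eq}
\Ell(C,\Omega)=\zeta(a_1)+\zeta(a_2)+\zeta(a_3)-\zeta(h).
\end{equation}
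The next lemma is a case of the elliptic McKay correspondence \cite{BL2}.

\begin{lem}\label{cover-lem}
Let $\rho:U'\to U$ be the equivariant double cover obtained by adjoining a square root of a unit $g$. A family $\Omega$ is tame if and only if $\rho^*\Omega$ is tame, and then
\[
\Ell(U',\rho^*\Omega)=\tfrac12\textstyle\sum_{\eps\in\Lambda_2}\Ell(U,\Omega g^\eps).
\]
\end{lem}

\begin{proof}
After blowing up pairwise intersections, we may assume that the boundary divisors of $\oU$ on which $g$ has odd order are disjoint. The normalization of $\oU$ in $U'$ is then a model of $U'$, and its logarithmic tangent bundle is pulled back from $\oU$. The reduced preimage of an odd divisor $E$ has class $\frac12\rho^*E$ and coefficient $2a_E$. Over the other divisors the cover is \'etale and the coefficients do not change. This proves the first claim.

By the projection formula, $\Ell(U',\rho^*\Omega)$ is twice the expression \eqref{ell-eq} with each odd factor replaced by $F(E/2,2a_E)$. Distinct odd divisors have product zero and $F$ has constant term $1$. So \eqref{dup-eq} gives
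\[
\prod_{E\text{ odd}}F(E/2,2a_E)=\frac14\sum_\eps\prod_{E\text{ odd}}F(E,a_E+\eps).
\]
Finally, $\eps\ord_Eg$ is congruent modulo $\Lambda$ to $\eps$ for odd $E$, and to $0$ for the others.
\end{proof}

\subsection{Classes of Borel orbits}\label{orbit-sect}

We recall some standard consequences of the Bruhat decomposition \cite{RS}. Let $v\in\I_N$. Every $A\in O_v$ equals $L\dot AL^T$ with $L$ lower unitriangular, for a unique monomial matrix $\dot A$ of shape $v$. The \emph{pivots} $d_i=\dot A_{i,v(i)}$ have weights $x_i+x_{v(i)}$. The orbit $O_v$ is the product of an affine space and a torus whose coordinates are the $d_i$ with $i\le v(i)$. It therefore has a nowhere vanishing top form, which is $B$-semi-invariant and unique up to a monomial in the pivots.

The minor $\Delta_j$ with rows $\{1,\dots,j\}$ and columns $v(\{1,\dots,j\})$ equals $\pm d_1\cdots d_j$ on $O_v$. The product $\prod_j\Delta_j$ vanishes exactly on $\MX_v\setminus O_v$. Multiplying $\omega$ by a high power of this product gives a klt form, so the family of all multivalued forms on $O_v$ is tame.

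\begin{lem}\label{label-lem}
For fixed $h$, equation \eqref{label-eq} is a bijection from the multivalued forms on $O_v$ to the vectors $\nu$ satisfying \eqref{constraint-eq} for $v$.
\end{lem}

\begin{proof}
Let $T_v$ be the identity component of the stabilizer in $T$ of a monomial matrix in $O_v$. On $T_v$ we have $x_{v(i)}=-x_i$, and the pivot weights form a basis for the linear forms vanishing on $T_v$. So it suffices to compute $\wt(dA)-\wt(\omega)$ on $T_v$, where it is the sum of the normal weights of the orbit.

Differentiating the action shows that the normal space is coordinatized by the entries in the Rothe diagram $\{(i,j):j<v(i),\ i<v(j)\}$. If $a<b=v(a)$, then row $a$ of this diagram has $b-a$ more cells than row $b$. The diagonal cells of the diagram are the pairs $(a,a)$ with $a<v(a)$. The normal weights thus add up to $\sum_{a<b=v(a)}(b-a\pm1)x_a$, with the plus sign in the symmetric case. Comparing with \eqref{label-eq} gives \eqref{constraint-eq}.
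\end{proof}

Write $\cS_v(\nu)=\cS(O_v,\Omega)$ for the form with labels $\nu$. This class is $\Lambda$-periodic in the label of each fixed point of $v$.

For $z\in\I_n$, the preimage of $O_z$ under the projection $V_{2n}\to V_n$ is the product of $O_z$ with a vector space, and it contains $O_{v_0}$ as a dense open subset. Multiplying $\Omega$ by the $h$th power of a constant volume form on that vector space does not change \eqref{label-eq}. Hence
\begin{equation}\label{stable-eq}
\cS_z(\nu)=\cS_{v_0}(\nu)\qquad\text{when }\nu_k=-kh/2\text{ for all }k>n.
\end{equation}

\begin{lem}\label{slice-lem}
Let $v\in\I_{2n}$, and substitute $(x_1,-x_1,\dots,x_n,-x_n)$ for the variables of $\cS_v(\nu)$. The result is zero unless every $2$-cycle of $v$ has the form $(2i-1,2i)$. If this holds, the result is $1$ in the skew case. In the symmetric case it is the product of the diagonal weights of the state $(v,\nu)$, divided by $\prod_iF(2x_i,h)$.
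\end{lem}

\begin{proof}
In the symmetric case let $S\cong\CC^n$ consist of the block diagonal matrices with blocks $\left[\begin{smallmatrix}c_i&1\\1&0\end{smallmatrix}\right]$. In the skew case let $S$ be the single matrix with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The substitution is restriction to a subtorus that preserves $S$ and gives $c_i$ the weight $2x_i$.

By the description of normal spaces above, $S$ is transverse to the $B$-orbit through its origin. Since the subtorus contracts $S$ to this point, $S$ is transverse to all $B$-orbits. A $B$-equivariant model of $O_v$ therefore restricts to a model of $O_v\cap S$ over $S$. Dividing $\omega$ by a constant volume form in the normal directions gives a multivalued form $\Omega_S$ with the same coefficients $a_E$. The normal bundle of $S$ cancels from $\cS$, so $\cS_v(\nu)$ restricts to $\cS(O_v\cap S,\Omega_S)$, computed in $S$.

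The intersection is empty unless $v$ has the stated form. In the skew case it is then a point. In the symmetric case it is the torus on which $c_i=0$ exactly when $v(2i-1)=2i$. There $\Omega_S=\prod c_i^{\,a_i}(dc_i/c_i)^h$, with the product over the nonzero coordinates. Equation \eqref{label-eq} restricts to $2a_i-2h=2\nu_{2i-1}-2\nu_{2i}-h$. So a nonzero coordinate contributes $F(2x_i,\frac h2+\nu_{2i-1}-\nu_{2i})$ to $\Ell$, and a vanishing one contributes $2x_i$.
\end{proof}

\section{Hecke operators}\label{hecke-sect}

We now explain the geometry behind the table \eqref{table-eq}. Throughout, $s=s_k$ is the transposition $(k,k+1)$, and $r=\nu_k-\nu_{k+1}$.

\subsection{Operators on power series}

Let $\alpha=x_k-x_{k+1}$. For a label vector $\nu$ with $2r\notin\Lambda$, define
\begin{equation}\label{T-eq}
\cT_kG=\frac{F(\alpha,-2r)\,G-F(-\alpha,h)\,s_kG}{\alpha}\qquad\text{for }G\in\CC[[x_1,\dots,x_N]].
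\end{equation}
This depends on $\nu$ only modulo $\frac12\Lambda$. In a product of such operators, the labels are permuted by $s_k$ after each factor $\cT_k$ is applied. With this convention the $\cT_k$ satisfy the braid relations. Indeed, up to conjugation by the exponential factors they are the operators of \cite{SU,RW}, whose braid relations follow from Fay's identity. From \eqref{theta-eq} we get
\begin{equation}\label{quad-eq}
\cT_k\cT_k=\wp(h)-\wp(2r),\qquad\text{and}\qquad\cT_kG=0\ \text{ if }s_kG=G\text{ and }r=h/2.
\end{equation}

Let $P_k\supset B$ be the minimal parabolic subgroup for $k$. Let $\gamma(y)\in P_k$ have the block $\left[\begin{smallmatrix}0&1\\1&y\end{smallmatrix}\right]$ in rows and columns $k,k+1$, and agree with the identity elsewhere. Given a form $\Omega$ on $O_v$ with labels $\nu$, set
\[
U'=Bs_kB\times^BO_v=\CC\times O_v\qquad\text{and}\qquad\Omega'=(dy)^h\,\Omega,
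\]
and map $U'$ to $V_N$ by $(y,A)\mapsto\gamma(y)A\gamma(y)^T$.

\begin{lem}\label{bs-lem}
The form $\Omega'$ has labels $s\nu$. If $\oU$ is a $B$-equivariant model of $O_v$, then $P_k\times^B\oU$ is a model of $U'$. Its boundary consists of the divisors $P_k\times^BE$, with coefficients $a_E$, and the fiber $y=\infty$, with coefficient $-2r$. Computed on this model, $\cS(U',\Omega')=\cT_k\cS_v(\nu)$.
\end{lem}

\begin{proof}
Let $\wt(\Omega)=\sum\chi_ix_i$. The coordinate $y$ has weight $-\alpha$, so $\wt(\Omega')=s\wt(\Omega)-h\alpha$. This gives the labels. Near $y=\infty$ we use the coordinate $t=1/y$ and the factorization
\[
\gamma(y)=\begin{bmatrix}1&t\\0&1\end{bmatrix}\begin{bmatrix}-t&0\\1&t^{-1}\end{bmatrix}.
\]
By semi-invariance, $\Omega'$ equals $t^{\chi_{k+1}-\chi_k-h}(dt/t)^h\Omega$ in this chart, and $\chi_{k+1}-\chi_k-h=-2r$.

To compute the class, push forward first to $P_k\times^BV_N\cong\PP^1\times V_N$, and then localize on $\PP^1$. The fixed point $y=\infty$ has tangent weight $\alpha$ and contributes $F(\alpha,-2r)\cS_v(\nu)/\alpha$. The fixed point $y=0$ contributes $F(-\alpha,h)s_k\cS_v(\nu)/(-\alpha)$.
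\end{proof}

\subsection{The action on orbits}

The cases below are those of \eqref{table-eq}.

\begin{prop}\label{hecke-prop}
For $v\in\I_N$ and generic parameters,
\[
\cT_k\cS_v(\nu)=\begin{cases}
\cS_{svs}(s\nu)&\text{in case (a)},\\
\big(\wp(h)-\wp(2r)\big)\cS_{svs}(s\nu)&\text{in case (b)},\\
\sum_{\eps}J_\eps(r)\,\cS_v(s\nu+\eps e)&\text{in case (c)},\\
\frac12\sum_\eps\cS_{vs}(s\nu+\eps e)&\text{in case (d), for symmetric matrices},\\
0&\text{in case (d), for skew-symmetric matrices}.
\end{cases}
\]
\end{prop}

\begin{proof}
In case (a) the map $U'\to O_{svs}$ is an isomorphism \cite{RS}, so the claim follows from Lemmas~\ref{label-lem} and~\ref{bs-lem}. Case (b) follows from case (a) and \eqref{quad-eq}. In the skew case (d), the orbit $O_v$ is $P_k$-stable and $\Omega$ is $P_k$-semi-invariant. Hence $\cS_v(\nu)$ is $s_k$-invariant, and \eqref{quad-eq} applies because $r=h/2$.

For the remaining cases, let $u\in\{v,vs\}$ be the involution that fixes $k$ and $k+1$. The union $Z=O_u\cup O_{us}$ is a single $P_k$-orbit. It is the subset of $\MX_u$ where $\prod_{j\ne k}\Delta_j\ne0$. The block version of the factorization $A=L\dot AL^T$ attaches to each $A\in Z$ an invertible matrix $Q=\left[\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right]$, equivariantly for $P_k$. The orbit $O_{us}$ is the smooth divisor $a=0$. On $O_u$ we have $d_k=a$ and $d_kd_{k+1}=\det Q$.

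Identify $\CC\times Z$ with itself by $(y,A)\mapsto(y,\gamma(y)A\gamma(y)^T)$. Then $U'$ becomes the locus where
\[
p=ay^2-2by+c
\]
is nonzero, in case (c), or zero, in case (d). The map to $V_N$ becomes the projection. Over $O_u$ we put $y'=y-b/a$, so that $p=d_k{y'}^2+d_{k+1}$.

\emph{Case (d).} Here $-2r=h$, so $\Omega'$ is klt whenever $\Omega$ is. Over $O_u$, the variety $U'$ is the double cover ${y'}^2=-d_{k+1}/d_k$. A multivalued form on this cover is determined by its weight. Thus $\Omega'$ is the pullback of the form on $O_u$ with labels $s\nu$. Now apply Lemma~\ref{cover-lem}, noting that multiplication by $(d_{k+1}/d_k)^\eps$ adds $\eps e$ to the labels modulo $\Lambda$.

\emph{Case (c).} Let $\eta={y'}^2d_k/d_{k+1}$, which has weight zero. Over $O_u$, the variety $U'$ is the complement of the irreducible divisor $1+\eta=0$ in $\CC\times O_u$. Hence
\[
\Omega'=(dy')^h(1+\eta)^m\,\Omega''
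\]
for some $m\in\CC$ and some multivalued form $\Omega''$ on $O_u$. The coefficient of $y=\infty$ is $-h-2m$. By Lemma~\ref{bs-lem} it is also $-2r$, so $m=r-\frac h2$.

In particular the divisor $O_{us}\subset Z$ has coefficient $\frac h2+r$. Take $r=-h/4$, and multiply $\omega$ by a high power of $\prod_{j\ne k}\Delta_j$, which does not change $r$. This makes both $\Omega$ and $\Omega'$ klt, so the family $\Omega'$ is tame.

We may therefore also remove the divisor $y'=0$. What remains is the double cover of $O_u\times C$ defined by ${y'}^2=\eta d_{k+1}/d_k$, where $C$ is the $\eta$-line with $0$ and $-1$ removed. The form $\Omega'$ is the pullback of the product of
\[
(d\eta)^h\,\eta^{-h/2}(1+\eta)^{r-h/2}
\]
with a form on $O_u$. By comparing weights, the latter has labels $s\nu$. The coefficients at $\eta=0,-1,\infty$ are $\frac h2$, $\frac h2+r$, and $-r$. Multiplication by $(\eta d_{k+1}/d_k)^\eps$ changes them to $\frac h2+\eps$, $\frac h2+r$, and $-r-\eps$, and adds $\eps e$ to the labels modulo $\Lambda$. The claim follows from Lemma~\ref{cover-lem} and \eqref{three-eq}, since $\zeta$ is odd.
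\end{proof}

\section{Pipe dreams and elliptic classes}\label{proof-sect}

In this section we prove Theorem~\ref{main-thm} by iterating Proposition~\ref{hecke-prop}. The labels that occur are not generic, because those of partners and of blank pipes differ by multiples of $h/2$. So we first check that the classes we meet have no poles there.

\subsection{Regularity}

Fix $z\in\I_n$. The \emph{colors} are the cycles of $z$, ordered by their least elements, followed by the set of blank pipes. A \emph{good state} is described by the following data:
\begin{itemize}
\item Each pair of partners is declared \emph{bound} or \emph{free}. In the skew case all pairs are bound.
\item The $2n$ pipes are placed in positions $1,\dots,2n$. Blank pipes and bound partners keep their original order, and free partners are reversed.
\item The involution $v$ exchanges the positions of bound partners.
\item Each position has the original label of its pipe, shifted by an element of $\frac12\Lambda$ if the position is fixed by $v$.
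\end{itemize}
The initial state is good. A crossing of differently colored pipes, or of bound partners in the symmetric case, takes good states to good states.

\begin{lem}\label{regular-lem}
Suppose the parameters $(h,\nu_1,\dots,\nu_n)$ are generic subject to \eqref{constraint-eq}. Then $\cS_v$ is regular at the labels of every good state with involution $v$.
\end{lem}

\begin{proof}
We induct on the number of pairs of positions whose colors are out of order. Suppose there are none, so that each color occupies a block of consecutive positions. Let $\det_j$ denote the $j$th leading principal minor. Define $U\subset V_{2n}$ by requiring $\det_j\ne0$ whenever $j\le n$ ends a block. In the symmetric case, require also $\det_{j-1}=0$ whenever $j-1$ and $j$ hold bound partners.

Successive Schur complements show that $U$ is smooth, contains $O_v$ as a dense open subset, and has a nowhere vanishing top form $\omega_U$. Consider the forms $\omega_U^h\prod_j\det_j^{c_j}$, where $j\le n$ runs over the ends of blocks. They have the blank labels in positions $k>n$, as in \eqref{stable-eq}. If $k$ and $k+1$ hold free partners, then $U$ is $P_k$-stable, so $\nu_k-\nu_{k+1}=h/2$. Varying the $c_j$ translates the labels of the nonblank blocks independently. These forms thus realize exactly the unshifted labels of our state, as the parameters vary. They are klt when the $c_j/h$ are large integers. So they form a tame subfamily, and $\cS_v$ is regular at the generic points of its translates.

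Otherwise, there are adjacent positions $k,k+1$ whose colors are out of order. Then $r$ is generic, and \eqref{quad-eq} gives
\[
\cS_v=\big(\wp(h)-\wp(2r)\big)^{-1}\cT_k(\cT_k\cS_v).
\]
By case (a), (b), or (c) of Proposition~\ref{hecke-prop}, $\cT_k\cS_v$ is a combination, with regular coefficients, of the classes of good states with fewer pairs out of order. The lemma follows by induction.
\end{proof}

By continuity, the identities in Proposition~\ref{hecke-prop} hold at good states for every crossing of differently colored pipes or of bound partners. The same is true of Lemma~\ref{slice-lem}.

\subsection{The pipe dream formula}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Take generic parameters, so that the doubled labels of the $2n$ pipes are distinct modulo $\Lambda$. Every operator $\cT_k$ below is then defined. View $\cS_z=\cS_z(\nu)$ as a series in $2n$ variables that does not involve the last $n$.

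Attach the symbol $x_i$ to each vertical edge in row $i$, and $-x_j$ to each horizontal edge in column $j$. Each frontier of the scan then spells a sequence $\pi$ that can be substituted into a series $G$ in $2n$ variables. The first sequence is $(x_1,\dots,x_n,-x_1,\dots,-x_n)$ and the last is
\[
\pi_{\mathrm{end}}=(x_1,-x_1,\dots,x_n,-x_n).
\]
Let $\pi$ and $\pi'$ be the sequences just before and just after the cell $(i,j)$. They differ by $s_k$, and $\alpha=-x_{ij}$ on $\pi'$. So \eqref{T-eq} can be rewritten as
\[
F(x_{ij},h)\,G(\pi)=x_{ij}\,(\cT_kG)(\pi')+F(x_{ij},2r)\,G(\pi').
\]
Apply this identity at every cell, starting from $G=\cS_z$. We obtain
\begin{equation}\label{unroll-eq}
\cS_z\prod_{i>j}F(x_{ij},h)=\sum_D\ \prod_{(i,j)\in D}x_{ij}\prod_{(i,j)\notin D}F(x_{ij},2r)\cdot(\cT_D\cS_z)(\pi_{\mathrm{end}}).
\end{equation}
Here $D$ runs over all sets of cells below the diagonal, and $\cT_D$ is the product of the $\cT_k$ for the cells of $D$, applied in scanning order. At each bump, $r$ is the difference of the labels of the two pipes that meet there. Spins do not affect $F(x_{ij},2r)$.

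We claim that $\cT_D\cS_z=0$ unless $D$ satisfies (1) and (2) of Definition~\ref{adm-def}. Braid moves preserve the number $c_{ab}$ of crossings between pipes $a$ and $b$. So the braid relations and \eqref{quad-eq} give
\[
\cT_D=\prod_{a<b}\big(\wp(h)-\wp(2\nu_a-2\nu_b)\big)^{\lfloor c_{ab}/2\rfloor}\cdot\cT_w,
\]
where $\cT_w$ is the operator of any reduced word for the permutation $w$ of $D$. If partners cross twice, then the scalar is zero.

If blank pipes cross, truncate $D$ after the first such crossing. The two pipes involved are consecutive, say $k$ and $k+1$, and they are inverted by the truncated permutation. Its operator can therefore be written with $\cT_k$ applied first. But $\cT_k\cS_z=0$ by \eqref{quad-eq}, since $\cS_z$ involves neither the $k$th nor the $(k+1)$st variable.

Finally, suppose that in the skew case the first crossing of equally colored pipes is between partners. The series just before this crossing is a multiple of the class of a good state, and it is killed by the last case of Proposition~\ref{hecke-prop}. This proves the claim.

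Now let $D$ satisfy (1) and (2). Each crossing involves two colors or two bound partners, so all states in the scan are good. By \eqref{stable-eq} and Proposition~\ref{hecke-prop}, the series $\cT_D\cS_z$ is a sum over choices of spins. Each summand is the class of the final state times the crossing weights in \eqref{table-eq}, without their factors $x_{ij}$.

By Lemma~\ref{slice-lem}, the class of the final state vanishes at $\pi_{\mathrm{end}}$ unless (3) holds. When (3) holds, it supplies the diagonal weights, divided by $\prod_iF(2x_i,h)$ in the symmetric case. Clearing this denominator turns the left side of \eqref{unroll-eq} into $\Ell_z(\nu)$ and the right side into $\sum_Pw(P)$.
\end{proof}

\subsection{Cohomology and motivic Chern classes}

We finish by deriving the coarser formulas from Theorem~\ref{main-thm}.

\begin{cor}\label{hmp-cor}
The part of Theorem~\ref{main-thm} in degree $\codim O_z$ is Theorem~\ref{hmp-thm}.
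\end{cor}

\begin{proof}
Given an admissible $D$, let $D^+$ be its union with the diagonal cells of weight $2x_i$. Treat these as final steps of type (d). The steps indexed by $D^+$ lead from $O_{v_0}$ to the open orbit. A step of type (a) or (d) lowers the codimension by one, and no other step lowers it.

Since $w(P)$ is divisible by $\prod_{(i,j)\in D^+}x_{ij}$, a term can contribute in degree $\codim O_z$ only if all its steps have type (a) or (d). Equivalently, the letters $i+j-1$ of $D^+$, read in reverse scanning order, form an (fpf-)involution word for $z$. By \cite[Thms.~3.9 and 3.12]{HMP}, this says that $D^+$ is an (fpf-)involution pipe dream for $z$. Conversely, all steps of such a pipe dream lower the codimension and involve only letters less than $n$, so it arises from an admissible set.

Bumps and the other diagonal cells have constant term $1$. In the symmetric case there are $\kappa(z)-d(D^+)$ off-diagonal crossings of type (d). Summing over spins gives the factor $4\cdot\frac12=2$ for each of them.
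\end{proof}

Let $\sigma\in\QQ^n$ satisfy $\sigma_i=\sigma_{z(i)}$, and put $g=\prod_{i=1}^nd_i^{\sigma_i}$. The \emph{twisted motivic Chern class} of Koncki and Weber \cite{KW} is
\[
\mC_z^\sigma=f_*\Big(\sum_p(-q)^p\big[\Omega^p_{\oU}(\log\partial)\big(-\partial-\lfloor\dv g\rfloor\big)\big]\Big),
\]
a Laurent polynomial in variables $t_i$ for which the hyperplane $A_{ij}=0$ has class $1-t_it_j$. If $g$ is a product of small positive powers of the $\Delta_j$, then $\mC_z^\sigma$ is the motivic Chern class of $O_z$, which determines the CSM class. For small negative powers and $q=0$ it is $f_*[\mathcal O_{\oU}]$.

\begin{cor}\label{mc-cor}
Fix generic real $h$ and $\nu$, and a generic $\sigma$. Set $q=e^{-2\pi\ii h}$ and $t_i=e^{-2\pi\ii x_i}$. If the labels are $\nu+\sigma\tau$ and $\tau\to\ii\infty$, then every $w(P)$ converges, and
\[
\mC_z^\sigma=\Big(\frac{2\pi\ii}{1-q}\Big)^{\codim O_z}\prod_it_i^{2\sigma_i}\prod_{(i,j)}\frac{(1-q)(1-t_it_j)}{2\pi\ii\,x_{ij}}\ \sum_P\lim w(P),
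\]
where $(i,j)$ runs over the coordinates of $V_n$.
\end{cor}

\begin{proof}
Let $u=e^{-2\pi\ii x}$. For real $m$ and $b$, the product expansion of $\theta$ gives
\[
F(x,m\tau+b)\to\frac{2\pi\ii x}{1-u}\cdot\begin{cases}u^{1+\lfloor m\rfloor-m}&\text{if }m\notin\ZZ,\\(1-e^{-2\pi\ii b}u)/(1-e^{-2\pi\ii b})&\text{if }m\in\ZZ,\ b\notin\ZZ.\end{cases}
\]
The functions $\zeta$ and $\wp$ also converge at these arguments, so every tile weight converges.

Some pivot has nonzero order along each boundary divisor $E$. For generic $\sigma$ we therefore have $\ord_Eg\notin\ZZ$. Writing $u_E=[\mathcal O(-E)]$, we get
\[
\frac{F(E,a_E)}{F(E,h)}\to\frac{(1-q)u_E}{1-qu_E}\,u_E^{\lfloor\ord_Eg\rfloor-\ord_Eg},\qquad\text{where}\quad\prod_Eu_E^{\ord_Eg}=\prod_it_i^{2\sigma_i}.
\]
The logarithmic complex $\sum_p(-q)^p[\Omega^p(\log\partial)(-\partial)]$ has class $\sum_p(-q)^p[\Omega^p]\prod_E\frac{(1-q)u_E}{1-qu_E}$. The Grothendieck--Riemann--Roch theorem now identifies the limit of \eqref{ell-eq} with the stated multiple of $\mC_z^\sigma$; compare \cite[\S4]{KW}.
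\end{proof}

\section{Future directions}\label{future-sect}

Theorem~\ref{main-thm} also determines the elliptic classes of orbits of singular matrices. If $O\subset V_n$ is any $B$-orbit, then its preimage in $V_{2n}$ contains a dense orbit $O_v$ of invertible matrices. As in \eqref{stable-eq}, the classes of $O$ are restrictions of $\cS_v$ to a tame subfamily. However, individual pipe dreams can have poles along this subfamily, so in general we obtain these classes only as limits of the whole sum.

\begin{problem}
Find a formula for the orbits of singular matrices in which every term is finite.
\end{problem}

The class $f_*[\mathcal O_{\oU}]$ given by Corollary~\ref{mc-cor} is the orthogonal or symplectic Grothendieck polynomial of $z$ when $\MX_z$ has rational singularities. In general it need not be the class of the structure sheaf. The anti-diagonal degenerations proposed in \cite[\S6.2]{HMP} suggest asking what the individual terms of our formula measure.

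\begin{problem}
Find a degeneration of the pair $(\MX_z,-\frac1h\dv\Omega)$ whose components account for the admissible sets, with the spins arising from finite quotient singularities.
\end{problem}

\begin{thebibliography}{99}
\bibitem{BL1} L. Borisov and A. Libgober. ``Elliptic genera of singular varieties''. Duke Math. J. 116 (2003), pp. 319--351.
\bibitem{BL2} L. Borisov and A. Libgober. ``McKay correspondence for elliptic genera''. Ann. of Math. 161 (2005), pp. 1521--1569.
\bibitem{Dagan} S. Dagan. ``Monodromic Hecke modules for symmetric spaces''. Preprint (2026), arXiv:2611.35816.
\bibitem{HMP} Z. Hamaker, E. Marberg, and B. Pawlowski. ``Involution pipe dreams''. Canad. J. Math. 74 (2022); arXiv:1911.12009.
\bibitem{HW} Z. Hamaker and A. Weigandt. ``Symplectic bumpless pipe dreams''. Preprint (2026), arXiv:2611.34697.
\bibitem{Jeon} M. Jeon. ``Motivic classes of isotropic degeneracy loci and symmetric orbit closures''. Preprint (2025), arXiv:2509.24348.
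\bibitem{KZJ} A. Knutson and P. Zinn-Justin. ``Generic pipe dreams, lower-upper varieties, and Schwartz--MacPherson classes''. Preprint (2024), arXiv:2411.11208.
\bibitem{KW} J. Koncki and A. Weber. ``Twisted motivic Chern class and stable envelopes''. Adv. Math. 404 (2022); arXiv:2101.12515.
\bibitem{LXZ} C. Lenart, R. Xiong, and C. Zhong. ``Combinatorial aspects of elliptic Schubert calculus''. Preprint (2025).
\bibitem{LV} G. Lusztig and D. A. Vogan. ``Singularities of closures of $K$-orbits on flag manifolds''. Invent. Math. 71 (1983), pp. 365--379.
\bibitem{MMY} E. Marberg, A. H. Morales, and T. Yu. ``Bumpless pipe dreams for involutions and shifted plane partitions''. Preprint (2026), arXiv:2611.19371.
\bibitem{MP1} E. Marberg and B. Pawlowski. ``$K$-theory formulas for orthogonal and symplectic orbit closures''. Adv. Math. 372 (2020), 107299.
\bibitem{MP2} E. Marberg and B. Pawlowski. ``Principal specializations of Schubert polynomials in classical types''. Algebr. Comb. 4 (2021); arXiv:2002.00303.
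\bibitem{PR} S. Promtapan and R. Rim\'anyi. ``Characteristic classes of symmetric and skew-symmetric degeneracy loci''. arXiv:1908.07373.
\bibitem{RS} R. W. Richardson and T. A. Springer. ``The Bruhat order on symmetric varieties''. Geom. Dedicata 35 (1990), pp. 389--436.
\bibitem{RW} R. Rim\'anyi and A. Weber. ``Elliptic classes of Schubert varieties via Bott--Samelson resolution''. J. Topol. 13 (2020), pp. 1139--1182.
\bibitem{SU} Y. Shibukawa and K. Ueno. ``Completely $\ZZ$ symmetric $R$ matrix''. Lett. Math. Phys. 25 (1992), pp. 239--248.
\bibitem{Wa} R. Waelder. ``Equivariant elliptic genera and local McKay correspondences''. Asian J. Math. 12 (2008), pp. 251--284.
\bibitem{We} A. Weber. ``Link patterns and elliptic Hecke algebra''. Preprint.
\bibitem{WY} B. J. Wyser and A. Yong. ``Polynomials for symmetric orbit closures in the flag variety''. Transform. Groups 22 (2017), pp. 267--290.
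\end{thebibliography}

\end{document}
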